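# A proof of the Solidity Conjecture for universal graphs with a forbidden subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a finite connected graph. We prove that if there is a countable weakly universal $C$-free graph, then every block of $C$ is complete. This is the Solidity Conjecture of Cherlin and Shelah, who proved it when the tree of blocks of $C$ is a path. More strongly, if $C$ has an incomplete block, then for some $\Delta$ no countable $C$-free graph contains all countable $C$-free graphs of maximum degree at most $\Delta$. We also prove a finite version, with the optimal growth rate $N^{\Theta(N)}$, and extend the results to hypergraphs, digraphs and relational structures.

## 1. Introduction

Graphs are simple. An *embedding* is an injective map that sends edges to edges; it need not preserve non-edges. A graph is *$C$-free* if $C$ does not embed in it. A countable $C$-free graph is *weakly universal* if every countable $C$-free graph embeds in it. It is *strongly universal* if it contains every such graph as an induced subgraph.

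A *block* is a maximal connected subgraph without a cut vertex. An incomplete block is 2-connected and has at least four vertices.

### Previous results

Cherlin and Shelah posed the following conjecture in [2, Conjecture 1] and again in [3].

**Solidity Conjecture.** If $C$ is a finite connected graph and there is a weakly or strongly universal $C$-free graph, then every block of $C$ is complete.

Füredi and Komjáth [6] proved this for 2-connected $C$. More generally, they proved completeness of every block that embeds in no other block of $C$. Cherlin and Shelah [3, Main Theorem] proved the conjecture when the tree of blocks of $C$ is a path. They deduced that the full conjecture would follow from their Pathlike Conjecture, which restricts the shape of that tree. To my knowledge, these are the best previous results.

### New results

We prove the conjecture with no assumption on the tree of blocks, in the following stronger form.

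**Theorem 1.** *Let $C$ be a finite connected graph with an incomplete block. There are constants $\Delta$ and $\varepsilon>0$, depending only on $C$, with the following properties.*

*(a) For every countable $C$-free graph $\Gamma$, some countable $C$-free graph of maximum degree at most $\Delta$ does not embed in $\Gamma$.*

*(b) For all sufficiently large $N$, a $C$-free graph that contains every $N$-vertex $C$-free graph of maximum degree at most $\Delta$ has at least $N^{\varepsilon N}$ vertices.*

**Corollary 2.** *The Solidity Conjecture is true.*

Part (b) is optimal up to the value of $\varepsilon$. Indeed, the disjoint union of all the graphs in question is $C$-free and has at most $N^{\Delta N+1}$ vertices.

The *Gaifman graph* of a hypergraph or relational structure joins two distinct points when they occur together in a hyperedge or in a related tuple. For these objects, an embedding is an injective homomorphism, and degrees are measured in the Gaifman graph.

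**Theorem 3.** *Let $\mathcal K$ be the class of $r$-uniform hypergraphs, the class of loopless digraphs (opposite arcs allowed), or the class of all structures in a finite relational language. Let $\mathbf C\in\mathcal K$ be finite, with a connected Gaifman graph that has an incomplete block. Then both parts of Theorem 1 hold for the $\mathbf C$-free members of $\mathcal K$.*

The converse of the Solidity Conjecture fails, for example for most trees [2] and for most unions of two cliques sharing one vertex [5]. We do not settle the Pathlike Conjecture.

### Method and credits

Fix an incomplete block $B$ of $C$, and contract it to a single root vertex. The main new step is Proposition 5: attaching a copy of this rooted graph at every vertex of *any* $B$-free graph produces a $C$-free graph. This rests on a cancellation lemma, and it replaces the pruning induction of [2, 3].

The use of a hypergraph of large girth, and of a non-edge of $B$ to obtain rigidity, is due to Füredi and Komjáth [6]; see also [3, §1]. In those arguments each vertex of an embedded graph is uniquely determined by earlier vertices. Here it is determined only up to boundedly many choices, in the spirit of the algebraic closure of Cherlin, Shelah and Shi [4]. We make up for this by comparing exponential with factorial growth. Such a comparison is familiar for host graphs of bounded degree; see, for example, [1, Theorem 4.1].

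Apart from the finite Ramsey theorem, the proofs are self-contained. We write $|G|$ for the number of vertices of $G$, $\mathbb N=\{1,2,\dots\}$ and $[m]=\{1,\dots,m\}$.

## 2. A cancellation lemma

The point of the following lemma is that $f$ is not assumed to fix $v$.

**Lemma 4.** *Let $A$ be a finite connected graph with a vertex $v$. Let $P$ and $Q$ be graphs, each meeting $A$ exactly in $v$. Suppose that $f:A\cup P\to A\cup Q$ is an embedding with $f(v)\in A$. Then there is an embedding $P\to Q$ that fixes $v$.*

*Proof.* We may assume that $P$ and $Q$ share only $v$.

**Step 1: all iterates $v,f(v),f^2(v),\dots$ lie in $A$.** Define $g:V(A)\to V(A)$ by
$$
g(x)=\begin{cases}f(x)&\text{if } f(x)\in A,\\ v&\text{otherwise.}\end{cases}
$$
Thus $g$ is $f$ followed by the map collapsing $Q$ to $v$. It sends adjacent vertices to adjacent or equal vertices, so it sends connected vertex sets to connected vertex sets.

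The decreasing sequence
$$V(A)\supseteq g(V(A))\supseteq g^2(V(A))\supseteq\cdots$$
stabilizes at a connected set $W$. Since $W$ is finite and $g(W)=W$, the map $g$ is injective on $W$. Every periodic point of $g$ belongs to $W$.

Suppose that $v,f(v),\dots,f^j(v)=z$ lie in $A$, but $f(z)\notin A$. Then $g^j(v)=z$ and $g(z)=v$. Hence $v$ and $z$ are periodic points of $g$, and both lie in $W$.

The set $f(W)$ is connected in $A\cup Q$. It contains $f(v)\in A$ and $f(z)\notin A$, so it contains $v$. Choose $u\in W$ with $f(u)=v$. Then $u\ne z$, while $g(u)=v=g(z)$. This contradicts the injectivity of $g$ on $W$, and proves Step 1.

As $A$ is finite and $f$ is injective, $f$ permutes the set
$$O=\{f^j(v):j\ge0\}\subseteq V(A).$$
In particular, $f$ sends no vertex outside $O$ into $O$.

**Step 2: construction of the embedding.** We follow orbits, as in the Cantor–Bernstein argument. Let $x\in P-v$. Form $f(x),f^2(x),\dots$, continuing as long as the current term lies in $A$. Since $f$ is injective and $x$ is not in its range, no term repeats. So the sequence ends at a term $f^{t(x)}(x)\in Q-v$, where $t(x)\ge1$. Since $x\notin O$, no term equals $v$. Put
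$$\varphi(v)=v,\qquad \varphi(x)=f^{t(x)}(x)\quad(x\in P-v).$$

Suppose that $x,y\in P-v$ satisfy $\varphi(x)=\varphi(y)$, with $t(x)\le t(y)$. Then $x=f^{t(y)-t(x)}(y)$. As $x$ is not in the range of $f$, this forces $x=y$. So $\varphi$ is injective.

Let $xy$ be an edge of $P-v$, with $t=t(x)\le t(y)$. Then $f^t(y)$ is adjacent to $f^t(x)\in Q-v$ and differs from $v$. It therefore lies in $Q-v$. So $t(y)=t$, and $\varphi(x)\varphi(y)$ is an edge of $Q$.

Finally, let $xv$ be an edge of $P$, and put $t=t(x)$. Then $f^t(v)\in A$ is adjacent to $f^t(x)\in Q-v$. This forces $f^t(v)=v$, so $\varphi(x)v$ is an edge of $Q$. ∎

## 3. From $B$-free graphs to $C$-free graphs

In Sections 3–6, fix a finite connected graph $C$ with an incomplete block $B$. Put
$$n=|B|\ge4,\qquad k=n-1.$$

For $x\in B$, let $C_x$ be the component of $C-E(B)$ containing $x$. Since $B$ is a block, the graphs $C_x$ are pairwise vertex-disjoint, and $C$ is the union of $B$ and these graphs.

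For any graph $H$, define $H^*$ as follows. For every $h\in H$ and every $x\in B$, attach to $H$ a new copy $C_x^h$ of $C_x$, identifying $x$ with $h$. Equivalently, attach at every vertex of $H$ a copy of $C$ with $B$ contracted to that vertex. For finite $H$ we have
$$|H^*|=c\,|H|,\qquad\text{where } c=|C|-n+1.$$

**Proposition 5.** *If $H$ is $B$-free, then $H^*$ is $C$-free.*

*Proof.* Each $C_x^h$ meets the rest of $H^*$ only in $h$. So every 2-connected subgraph of $H^*$ lies in $H$ or in a single $C_x^h$. Since $H$ is $B$-free,
$$\text{every copy of $B$ in $H^*$ lies in some $C_x^h$.}\tag{1}$$

Suppose that $f:C\to H^*$ is an embedding. By (1), $f(B)\subseteq C_v^h$ for some $v\in B$ and $h\in H$. In particular, $f(v)\in C_v^h$. Put
$$P=C-\bigl(V(C_v)\setminus\{v\}\bigr),\qquad Q=H^*-\bigl(V(C_v^h)\setminus\{h\}\bigr).$$
Then $C=C_v\cup P$ and $H^*=C_v^h\cup Q$. Identify $C_v^h$ with $C_v$, and apply Lemma 4 with $A=C_v$. We obtain an embedding $\varphi:P\to Q$ with $\varphi(v)=h$.

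The graph $P$ contains $B$, so $\varphi(B)$ is a copy of $B$ in $Q$ that contains $h$. By (1), it lies in $C_x^h$ for some $x\in B$. Here $x\ne v$, because $Q$ meets $C_v^h$ only in $h$.

The graph $P-v$ is connected, since it consists of the connected graph $B-v$ with the graphs $C_y$ ($y\ne v$) attached. Its image under $\varphi$ avoids $h$ and meets $C_x^h-h$. The whole image therefore lies in $C_x^h-h$, which gives $|P|\le|C_x|$. But $P$ contains both $C_x$ and the further vertex $v$, a contradiction. ∎

## 4. Boundedly many completions

Call a relation $T\subseteq V^k$ *$d$-bounded* if, for all $a_1,\dots,a_{k-1}\in V$, at most $d$ elements $y$ satisfy $(a_1,\dots,a_{k-1},y)\in T$.

Let $K_k$ be the complete graph on $w_1,\dots,w_k$, and put $J=K_k^*$. For a graph $\Gamma$, define
$$T(\Gamma)=\{(\varphi(w_1),\dots,\varphi(w_k)):\ \varphi:J\to\Gamma\text{ is an embedding}\}.$$

**Proposition 6.** *There is $d=d(C)\ge 1$ such that $T(\Gamma)$ is $d$-bounded for every $C$-free graph $\Gamma$.*

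*Proof.* By Ramsey's theorem, choose $d$ so that every colouring of the pairs of a $(d+1)$-element set with $|C|^2$ colours has a monochromatic triangle.

Write $V(B)=\{x_1,\dots,x_{k-1},p,q\}$, where $p$ and $q$ are non-adjacent. Define $\pi:C\to J$ by sending each $C_{x_i}$ to its copy at $w_i$, and sending $C_p$ and $C_q$ to their respective copies at $w_k$. Since $pq$ is not an edge, $\pi$ is a homomorphism. The only two distinct vertices with the same image under $\pi$ are $p$ and $q$.

Put $X=V(C_q)$ and $Y=V(C)\setminus X$. Then $\pi$ is injective on $X$ and on $Y$. Every edge between $X$ and $Y$ has the form $qx_i$, so
$$\text{every clique of $C$ lies in $Y$ or in $X\cup\{x_1,\dots,x_{k-1}\}$.}\tag{2}$$

Suppose that $\varphi_0,\dots,\varphi_d:J\to\Gamma$ are embeddings that agree on $w_1,\dots,w_{k-1}$ and have pairwise distinct values at $w_k$. Put $\theta_i=\varphi_i\circ\pi$.

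For $i<j$, let $\psi_{ij}:V(C)\to V(\Gamma)$ equal $\theta_i$ on $X$ and $\theta_j$ on $Y$. It also agrees with $\theta_i$ on $x_1,\dots,x_{k-1}$. By (2), it is a homomorphism. It is injective on $X$ and on $Y$, but it cannot be injective on all of $C$, since $\Gamma$ is $C$-free. Hence
$$\theta_i(x)=\theta_j(y)\qquad\text{for some }(x,y)\in X\times Y.$$
Colour $\{i,j\}$ by one such pair $(x,y)$.

Take a monochromatic triangle $i<j<l$, with colour $(x,y)$. Then
$$\theta_j(y)=\theta_i(x)=\theta_l(y)=\theta_j(x).$$
As $\varphi_j$ is injective, $\pi(x)=\pi(y)$. Thus $x=q$ and $y=p$. But now
$$\varphi_i(w_k)=\theta_i(q)=\theta_j(p)=\varphi_j(w_k),$$
a contradiction. ∎

## 5. Sparse hypergraphs and counting

A *$k$-system* $\mathcal H$ is a vertex set together with a set of ordered $k$-tuples of distinct vertices, called its *hyperedges*. The degree of a vertex is the number of hyperedges containing it. The *shadow* $\partial\mathcal H$ is the graph joining two distinct vertices when they lie in a common hyperedge. Distances are measured in the shadow and may be infinite.

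A *cycle of length* $\ell\ge2$ consists of distinct vertices $v_1,\dots,v_\ell$ and distinct hyperedges $E_1,\dots,E_\ell$ with $v_i,v_{i+1}\in E_i$, where indices are taken modulo $\ell$. Call $\mathcal H$ *sparse* if it has no cycle of length at most $n$.

**Lemma 7.** *If $\mathcal H$ is sparse, then $\partial\mathcal H$ is $B$-free.*

*Proof.* Let $F$ be a connected subgraph of $\partial\mathcal H$ with $n$ vertices. We show that $F$ has a cut vertex.

By sparseness, the bipartite incidence graph $I$ between $V(F)$ and the hyperedges of $\mathcal H$ is a forest. In particular, each edge of $F$ lies in exactly one hyperedge. These hyperedges are not all the same, because $n>k$. As $F$ is connected, it has two edges $xy$ and $yz$ lying in different hyperedges $E$ and $E'$.

The unique path from $x$ to $z$ in $I$ is then $x,E,y,E',z$. A path from $x$ to $z$ in $F-y$ would give a walk from $x$ to $z$ in $I-y$, which is impossible. So $y$ is a cut vertex of $F$. ∎

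Part (i) of the next lemma is a version of the Füredi–Komjáth construction, following [3, §1]. Put
$$b=1+k^2+k^4+\dots+k^{2n},\qquad s=kb.$$

**Lemma 8.** *There are a sparse $k$-system $\mathcal S$ on $\mathbb N$, of maximum degree at most $k$, and distinct vertices $z_1,z_2,\dots$ with $z_j\le bj$, such that:*

*(i) The hyperedges of $\mathcal S$ are $e_{s+1},e_{s+2},\dots$, where the last entry of $e_i$ is $i$ and its other entries are less than $i$.*

*(ii) Adding to $\mathcal S$ any set of pairwise disjoint hyperedges with entries in $Z=\{z_1,z_2,\dots\}$ gives a sparse $k$-system of maximum degree at most $k+1$.*

*Proof.* In a $k$-system of maximum degree at most $k$, every ball of radius $n$ has at most $b$ vertices.

Let $i>s$, and suppose that $e_{s+1},\dots,e_{i-1}$ have been chosen and form a sparse system of maximum degree at most $k$. The sum of the degrees is $k(i-1-s)$. So at most $i-1-s$ vertices have degree $k$, and at least $s=kb$ vertices of $[i-1]$ have degree less than $k$.

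Among these, greedily choose $k-1$ vertices at pairwise distance greater than $n$. Append $i$ to them to form $e_i$. All degrees remain at most $k$. A cycle through $e_i$ would join two of the chosen vertices using only old hyperedges, since $i$ lies in no old hyperedge. Such a cycle has length greater than $n$. This constructs $\mathcal S$ and proves (i).

Let $z_j$ be the least vertex at distance greater than $n$ in $\mathcal S$ from all of $z_1,\dots,z_{j-1}$. At most $b(j-1)$ vertices are excluded, so $z_j\le bj$.

The degree bound in (ii) is clear. Consider a cycle that uses an added hyperedge. The added hyperedges are disjoint, so no two of them are consecutive on the cycle. A maximal run of hyperedges of $\mathcal S$ on the cycle therefore exists, and it joins two distinct vertices of $Z$. This run has length greater than $n$. ∎

For integers $a\ge0$ and $t\ge1$, put $m=b(a+kt)$, so that $m\ge s$. The vertices $z_{a+1},\dots,z_{a+kt}$ lie in $[m]$. Split them, in a fixed way, into $t$ tuples $\bar u_1,\dots,\bar u_t$ of length $k-1$ and $t$ single vertices $y_1,\dots,y_t$. For a permutation $\sigma$ of $[t]$, put
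$$M(a,t,\sigma)=\{(\bar u_i,y_{\sigma(i)}):i\in[t]\}.$$
Let $\mathcal H(a,t,\sigma)$ be the $k$-system on $[m]$ whose hyperedges are $e_{s+1},\dots,e_m$ and the members of $M(a,t,\sigma)$. By Lemma 8, it is sparse and has maximum degree at most $k+1$.

Given $T\subseteq V^k$, a *$T$-map* of a $k$-system is an injection of its vertex set into $V$ that sends every hyperedge to a member of $T$.

**Lemma 9.** *Let $T\subseteq V^k$ be $d$-bounded, with $d\ge1$. Fix $a\ge0$, $t\ge1$ and $\alpha:[s]\to V$. The number of permutations $\sigma$ for which $\mathcal H(a,t,\sigma)$ has a $T$-map extending $\alpha$ is at most*
$$d^{\,b(a+kt)+t}.$$

*Proof.* Consider the injections $f:[m]\to V$ that extend $\alpha$ and send $e_{s+1},\dots,e_m$ into $T$. For $i>s$, once $f$ is known on $[i-1]$, the condition $f(e_i)\in T$ leaves at most $d$ choices for $f(i)$. So there are at most $d^m$ such injections.

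Fix one of them. Since $f$ is injective, for each $i\in[t]$ at most $d$ indices $j$ satisfy $(f(\bar u_i),f(y_j))\in T$. Thus $f$ is a $T$-map of $\mathcal H(a,t,\sigma)$ for at most $d^t$ permutations $\sigma$. The total is at most $d^{m+t}$. ∎

## 6. Proof of Theorem 1

Put $\Delta=k^2+|C|$. For a $k$-system $\mathcal H$, write $G(\mathcal H)=(\partial\mathcal H)^*$. We use two facts.

**(F1)** *If $\mathcal H$ is sparse and has maximum degree at most $k+1$, then $G(\mathcal H)$ is $C$-free and has maximum degree at most $\Delta$.*

The first assertion follows from Lemma 7 and Proposition 5. For the second, the shadow has maximum degree at most $(k+1)(k-1)$, and fewer than $|C|$ new vertices are attached at each of its vertices.

**(F2)** *Every embedding $G(\mathcal H)\to\Gamma$ restricts to a $T(\Gamma)$-map of $\mathcal H$.*

Indeed, for each hyperedge $(h_1,\dots,h_k)$, the map $w_i\mapsto h_i$ extends to an embedding $J\to G(\mathcal H)$.

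Now let $\Gamma$ be a nonempty $C$-free graph, and put $T=T(\Gamma)$. By Proposition 6, $T$ is $d$-bounded, where $d$ depends only on $C$.

**Part (a).** Suppose that $\Gamma$ is countable. List all maps $[s]\to V(\Gamma)$ as $\alpha_1,\alpha_2,\dots$, allowing repetitions.

Put $a_1=0$. Given $a_\nu$, choose $t_\nu$ so large that
$$t_\nu!>d^{\,b(a_\nu+kt_\nu)+t_\nu}.$$
By Lemma 9, there is a permutation $\sigma_\nu$ such that $\mathcal H(a_\nu,t_\nu,\sigma_\nu)$ has no $T$-map extending $\alpha_\nu$. Put $a_{\nu+1}=a_\nu+kt_\nu$, and continue.

Let $\mathcal H$ be obtained from $\mathcal S$ by adding all the sets $M(a_\nu,t_\nu,\sigma_\nu)$. The added hyperedges are pairwise disjoint. By Lemma 8 and (F1), $G(\mathcal H)$ is a countable $C$-free graph of maximum degree at most $\Delta$.

If $G(\mathcal H)$ embedded in $\Gamma$, then (F2) would give a $T$-map $f$ of $\mathcal H$. Its restriction to $[s]$ equals some $\alpha_\nu$. So $f$ would restrict to a $T$-map of $\mathcal H(a_\nu,t_\nu,\sigma_\nu)$ extending $\alpha_\nu$. This contradicts the choice of $\sigma_\nu$.

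**Part (b).** Suppose that $\Gamma$ contains every $N$-vertex $C$-free graph of maximum degree at most $\Delta$. We may assume that $\Gamma$ is finite. Put $t=\lfloor N/(bkc)\rfloor$, which is positive for large $N$.

For each permutation $\sigma$ of $[t]$, the graph $G(\mathcal H(0,t,\sigma))$ has $bkct\le N$ vertices. By (F1), it is $C$-free and has maximum degree at most $\Delta$. Both properties persist when isolated vertices are added, so this graph embeds in $\Gamma$.

By (F2), each $\mathcal H(0,t,\sigma)$ has a $T$-map. Summing the bound of Lemma 9 over all $\alpha:[s]\to V(\Gamma)$ gives
$$t!\le|\Gamma|^s\,d^{(bk+1)t}.$$
Therefore
$$\log|\Gamma|\ \ge\ \frac{t\log t-O(t)}{s}\ =\ \frac{N\log N}{sbkc}-O(N),$$
where the implied constants depend only on $C$. We may take $\varepsilon=1/(2sbkc)$. ∎

Corollary 2 follows from part (a), since a strongly universal graph is weakly universal.

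## 7. Extensions

### Proof of Theorem 3

For a graph $G$, define $G^+\in\mathcal K$ on the same vertex set as follows.

- For $r$-uniform hypergraphs, the hyperedges are the $r$-cliques of $G$.
- For digraphs, each edge of $G$ is replaced by two opposite arcs.
- For relational structures, each relation holds on exactly those tuples whose set of entries is a clique of $G$.

For $\mathbf A\in\mathcal K$, an injection is an embedding $\mathbf A\to G^+$ if and only if it embeds the Gaifman graph of $\mathbf A$ in $G$. Also, every embedding $G_1\to G_2$ is an embedding $G_1^+\to G_2^+$.

Let $C$ be the Gaifman graph of $\mathbf C$, and keep the notation of Sections 3–6. Then (F1) holds with $G(\mathcal H)^+$ and $\mathbf C$ in place of $G(\mathcal H)$ and $C$. For $\boldsymbol\Gamma\in\mathcal K$, define $T(\boldsymbol\Gamma)$ using embeddings $J^+\to\boldsymbol\Gamma$. Then (F2) holds for $G(\mathcal H)^+$.

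It remains to check Proposition 6. The map $\pi$ sends each clique of $C$ injectively onto a clique of $J$, so it is a homomorphism $\mathbf C\to J^+$. The entries of any hyperedge, arc or related tuple of $\mathbf C$ form a clique of $C$. By (2), the map $\psi_{ij}$ agrees on this clique with one of the homomorphisms $\theta_i,\theta_j$. Hence $\psi_{ij}$ is a homomorphism $\mathbf C\to\boldsymbol\Gamma$. If $\boldsymbol\Gamma$ is $\mathbf C$-free, then $\psi_{ij}$ is not injective, and the same Ramsey argument shows that $T(\boldsymbol\Gamma)$ is $d$-bounded.

The arguments for (a) and (b) in Section 6 now apply with each witness graph $G$ replaced by $G^+$. ∎

### Disconnected forbidden graphs

Connectedness can be dropped from Theorem 1. Let the forbidden graph be a disjoint union $C\sqcup D$, where $C$ is a component with an incomplete block and $D$ is finite.

If $G$ is $C$-free, then $G\sqcup D$ is $(C\sqcup D)$-free. To see this, suppose that $f:C\sqcup D\to G\sqcup D$ is an embedding. Inductively, each of $f(C),f^2(C),\dots$ is a copy of the connected graph $C$, and so lies in $D$. These copies are pairwise disjoint, because $f$ is injective and $C$ is disjoint from $D$. This contradicts the finiteness of $D$.

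In Section 4, replace $J$ by $J\sqcup D$, extend $\pi$ by the identity on $D$, and add $V(D)$ to $Y$. The proof of Proposition 6 then applies to every $(C\sqcup D)$-free graph $\Gamma$. Section 6 goes through with each witness $G$ replaced by $G\sqcup D$, using $N-|D|$ in place of $N$ in part (b).
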